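\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathfrak m}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Uniform asymptotics of radial solutions]{Uniform asymptotics and Morse index of radial solutions of planar Lane--Emden and H\'enon problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the radial solution with $m$ nodal regions of $-\Delta u=|x|^\alpha|u|^{p-1}u$ in the unit disk by formulas valid for all $p>1$, $m\ge1$ and $\alpha\ge0$ at once. They give expansions to every order in $1/p$, uniformly in $m$ and $\alpha$, and the exact range in which the limits found by Ianni and Salda\~na persist. For $\alpha=0$ we prove that the Morse index is at most $4m^2-m-2$ for every $p>1$, and we locate the threshold for equality, which is linear in $m$, up to a bounded error. For large $p$ we also compute the index for the resonant weights $\alpha$, where only bounds were known.
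\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit disk of $\R^2$, let $p>1$ and $\alpha\ge0$. We study the problem
\begin{equation}\label{P}
-\Delta u=|x|^\alpha|u|^{p-1}u\quad\text{in }B,\qquad u=0\quad\text{on }\partial B,
\end{equation}
named after Lane and Emden if $\alpha=0$ and after H\'enon if $\alpha>0$. For each $m\ge1$ it has exactly one radial solution $u$ with $m$ nodal regions and $u(0)>0$. This solution satisfies $u(0)=\|u\|_\infty$, and its critical points and zeros interlace:
\[
0=s_0<r_1<s_1<\dots<s_{m-1}<r_m=1 .
\]

The limit $p\to\infty$ was first studied for least energy solutions with $\alpha=0$, by Ren and Wei \cite{RW} and by Adimurthi and Grossi \cite{AdG}. These solutions concentrate at a point and their maximum tends to $\sqrt e$. The next terms in the expansion of the maximum of positive solutions are in \cite{GILY}, and a bound uniform in $p$ is in \cite{KS}. The case $m=2$, in which a singular Liouville bubble appears, is due to Grossi, Grumiau and Pacella \cite{GGP} for $\alpha=0$ and to Amadori and Gladiali \cite{AmG} for $\alpha>0$.

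Our starting point is the work of Ianni and Salda\~na \cite{IS}. For \emph{fixed} $m$ and $\alpha$ they found constants, recalled below, such that as $p\to\infty$
\begin{equation}\label{IS}
r_i^{\frac{2+\alpha}{p-1}}\to R_i^m,\qquad s_i^{\frac{2+\alpha}{p-1}}\to S_i^m,\qquad |u(s_i)|\to M_i^m,\qquad \frac{2p\,r_i|u'(r_i)|}{2+\alpha}\to D_i^m .
\end{equation}
They also showed that $u$ is a tower of $m$ bubbles and that $M_0^m$ has order $\sqrt m$. Their proof is an induction on $m$ by compactness. It gives no rate, and it determines the nodal radii only up to factors $e^{o(p)}$. Towers with a bounded number of bubbles have since been constructed \cite{PR} and analysed \cite{WWWZ} without radial symmetry. In the opposite regime, with $p$ fixed and many zeros, frequencies and amplitudes were estimated in \cite{CL}.

In this paper we replace \eqref{IS} by formulas that hold in the whole range of $(p,m,\alpha)$. They determine the radii up to absolute multiplicative constants and have complete expansions in $1/p$, uniformly in $m$ and $\alpha$.

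We then consider the Morse index $\ind(u)$, the number of negative Dirichlet eigenvalues of $-\Delta-p|x|^\alpha|u|^{p-1}$. For $\alpha=0$ it was conjectured in \cite{IS} that $\ind(u)=4m^2-m-2$ for large $p$; the case $m=2$ was known from \cite{DIP}. Amadori, De Marchis and Ianni \cite{ADI} proved the conjecture for $p$ above an unspecified threshold depending on $m$. They also treated $\alpha>0$, obtaining only bounds for a discrete set of resonant values of $\alpha$. We show that $4m^2-m-2$ is an upper bound for \emph{every} $p>1$, we find the threshold up to a bounded error, and we settle the resonant cases.

\section{Main results and ideas}

We use throughout the notation
\[
\kappa=\frac{2+\alpha}2,\qquad \delta=\frac2{p+1}\in(0,1),\qquad \gamma=1-\delta,\qquad \lambda=1+\delta .
\]
Thus $p\delta=1+\gamma$ and $(p-1)\delta=2\gamma$. The constants $c,C,p_0,\delta_0$ and those in $O(\cdot)$ are \emph{absolute}: they do not depend on $p,\alpha,m$ or on any index. Approximate values of $C_*$ and $\mu$ below are given only for orientation.

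\begin{definition}\label{def:const}
Let $b_0=1$ and let $b_{k+1}>1$ be the solution of
\begin{equation}\label{rec}
\log(b_{k+1}-1)-\frac1{b_{k+1}-1}=\log(b_k+1)+\frac1{b_k+1}.
\end{equation}
Set
\[
\M_m=\exp\Big(\frac12+\sum_{k=1}^{m-1}\frac{2b_k}{b_k^2-1}\Big),\qquad \Nn_i=\M_{i+1}e^{-\frac1{b_i+1}},\qquad \D_i=2(b_{i-1}+1)e^{\frac1{b_{i-1}+1}},
\]
\[
R_i^m=\frac{\M_i}{\M_m},\qquad M_i^m=\frac{\M_m}{\Nn_i},\qquad S_i^m=\frac1{M_i^m}\ \ (i\ge1),\qquad D_i^m=\frac{\D_i}{R_i^m}.
\]
\end{definition}

These are the constants of \cite{IS}, where $\theta_k=2b_k$. Note that $M_0^m=\M_m$.

\begin{definition}
A sequence $(F_i)_{i\ge1}$ of positive smooth functions of $\delta\in[0,1]$ is \emph{regular} if there is a positive smooth function $F_\infty$ such that
\[
\|\log F_i-\log F_\infty\|_{C^N[0,1]}\le C_N/i\qquad\text{for all }N\ge0,\ i\ge1 .
\]
\end{definition}

In particular $1/C\le F_i\le C$, and $F_i$ has an expansion in powers of $1/p$ to every order, with coefficients and remainders bounded uniformly in $i$.

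\begin{theorem}[Dirichlet problem]\label{thm:D}
There are regular sequences $\mathsf A_i,\mathsf B_i,\mathsf C_i,\mathsf D_i$, independent of $m$ and $\alpha$, such that for all $p>1$, $m\ge1$ and $\alpha\ge0$, with $\mathsf C_0:=1$,
\begin{align*}
r_i^{2+\alpha}&=\frac{i^2}{m^2}\,(R_i^m)^{p-1}\,\frac{\mathsf A_i}{\mathsf A_m}, &&1\le i\le m,\\
s_i^{2+\alpha}&=\frac{i^2}{m^2}\,(S_i^m)^{p-1}\,\frac{\mathsf B_i}{\mathsf A_m}, &&1\le i\le m-1,\\
|u(s_i)|^{p-1}&=\frac{\kappa^2m^2}{p}\,(M_i^m)^{p-1}\,\mathsf C_i\mathsf A_m, &&0\le i\le m-1,\\
\Big(\frac p\kappa\, r_i|u'(r_i)|\Big)^{p-1}&=\frac{\kappa^2m^2}{p}\,(D_i^m)^{p-1}\,\mathsf D_i\mathsf A_m, &&1\le i\le m .
\end{align*}
\end{theorem}

The last formula also gives the energy, through the Pohozaev identity $\int_0^1|u'|^2r\,dr=\frac{p+1}{4\kappa}u'(1)^2$. Taking $(p-1)$-th roots we recover \eqref{IS}, and we see exactly how far it extends.

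\begin{corollary}\label{cor}
\textup{(i)} The sequence $\M_m/\sqrt m$ increases strictly to a finite limit $C_*\approx1.828$. For $p\ge2$,
\[
\|u\|_\infty=C_*\sqrt m\,\Big(\frac{\kappa^2m^2}p\Big)^{\frac1{p-1}}\exp O\Big(\frac1p+\frac1m\Big).
\]
\textup{(ii)} Let $(p,m,\alpha)$ run through any sequence with $p\to\infty$. Then $\|u\|_\infty/M_0^m\to1$ if and only if $\log(\kappa m)=o(p)$. If $m\ge2$, then $r_{m-1}\to0$ if and only if $\kappa m=o(p)$.
\end{corollary}

The monotonicity in (i) was observed numerically and left open in \cite[Section 6]{IS}. The bubbles and the behavior near the boundary are uniform as well.

\begin{theorem}[Tower of bubbles]\label{thm:B}
Let $p\ge p_0$ and $0\le k\le m-1$. In the $(k+1)$-th nodal region, $r^{2+\alpha}|u|^{p-1}$ has a unique maximum point $\hat r_k$. With $\sigma=\kappa b_k\log(r/\hat r_k)$,
\[
p\,r^{2+\alpha}|u(r)|^{p-1}=\frac{2\kappa^2b_k^2}{\cosh^2\sigma}\,\exp O\Big(\frac{1+|\sigma|^3}p\Big)\qquad\text{for }|\sigma|\le cp .
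\]
Moreover $u(r)=(1+O(e^{-cp}))\,u'(1)\log r$ for $0\le\log\frac1r\le\frac{cp}{\kappa m}$.
\end{theorem}

Let $w$ be the radial solution of $-\Delta w=|w|^{p-1}w$ in $\R^2$ with $w(0)=1$. It has infinitely many zeros $\rho_i$ and critical points $d_i$, with $0=d_0<\rho_1<d_1<\cdots$; see \cite[Theorem 2.7]{IS}.

\begin{theorem}[Problem in $\R^2$]\label{thm:W}
With the sequences of Theorem \ref{thm:D}, for all $p>1$ and $i\ge1$,
\begin{gather*}
\rho_i^2=\frac{i^2}p\M_i^{p-1}\mathsf A_i,\qquad d_i^2=\frac{i^2}p\Nn_i^{p-1}\mathsf B_i,\\
|w(d_i)|^{p-1}=\Nn_i^{1-p}\mathsf C_i,\qquad \big(p\rho_i|w'(\rho_i)|\big)^{p-1}=\Big(\frac{\D_i}{\M_i}\Big)^{p-1}\mathsf D_i .
\end{gather*}
\end{theorem}

This also covers the other two problems of \cite{IS}. The entire H\'enon solution is $w(r^\kappa/\kappa)$, and the Neumann solution with $m\ge2$ nodal regions is $(\kappa d_{m-1})^{2/(p-1)}w(d_{m-1}r^\kappa)$.

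For the Morse index we need one more constant. We shall see that $\mu_k:=b_k-4k-1$ increases to a limit $\mu\in(0,1)$. Numerically $\mu\approx0.25$, so that $4/\mu\approx16$.

\begin{theorem}[Morse index, Lane--Emden case]\label{thm:ML}
Let $\alpha=0$. Then
\[
\ind(u)\le4m^2-m-2\qquad\text{for all }p>1,\ m\ge1 .
\]
There is an absolute constant $C$ such that equality holds if $p\ge\frac4\mu m+C$ and fails if $1<p\le\frac4\mu m-C$.
\end{theorem}

\begin{theorem}[Morse index, H\'enon case]\label{thm:MH}
For $p\ge p_0$ and all $m\ge1$, $\alpha\ge0$,
\[
\ind(u)\le\sum_{k=0}^{m-1}\big(2\lceil\kappa b_k\rceil-1\big),\qquad \ind(u)=4\kappa m^2\Big(1-\frac1p+O\Big(\frac1{p^2}+\frac1m\Big)\Big).
\]
For every $m$ and $\alpha$, the inequality is an equality when $p$ is large enough.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{ADI} when none of $\kappa b_1,\dots,\kappa b_{m-1}$ is an integer. In the remaining cases it shows that the index is the lowest of the values allowed there. We do not know whether the inequality in Theorem \ref{thm:MH} holds for all $p>1$ when $\alpha>0$.

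Our main tool is a system of polar coordinates built on Lyapunov's generalized sine. It reduces the problem to one first order equation, which is not singular at $p=\infty$. There the sine becomes a zigzag (compare \cite{EG}), and \eqref{rec} becomes a return map. In Section \ref{sec:plane} we show that the return map is smooth in $\delta\in[0,1]$ up to infinity, and we iterate it. Section \ref{sec:const} deals with the constants and Section \ref{sec:dir} with problem \eqref{P}. In Section \ref{sec:morse} we estimate the singular eigenvalues used in \cite{DIP,AmG,ADI}: for all $p$ by an explicit Riccati inequality, and for large $p$ by Temple's inequality.

\section{The Lane--Emden equation in $\R^2$}\label{sec:plane}

\subsection{Preliminary properties}
We regard $w$ as a function of $t=\log r$, so that $w_{tt}+e^{2t}|w|^{p-1}w=0$. Let $Y(\varphi)$ solve
\[
\delta Y''+|Y|^{p-1}Y=0,\qquad Y(0)=0,\qquad Y'(0)=1 .
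\]
Then $Y'^2+|Y|^{p+1}=1$. The zeros of $Y$ are the multiples of a number $T$, and $|Y|=1$ at the points $\varphi_k=(k+\frac12)T$. The substitution $y=e^{-\delta\ell}$ gives
\[
\frac T2=\int_0^1\frac{dy}{\sqrt{1-y^{2/\delta}}}=1+\delta\int_0^\infty\nu(\ell)e^{-\delta\ell}\,d\ell,\qquad \nu(\ell)=\frac1{\sqrt{1-e^{-2\ell}}}-1 .
\]
The last integral is convex and decreasing in $\delta$. It equals $\log2$ at $\delta=0$ and $\frac\pi2-1$ at $\delta=1$. Hence $T\in C^\infty[0,1]$, $T=2+2\delta\log2+O(\delta^2)$, and
\begin{equation}\label{T}
1+\tfrac12\delta\le \tfrac12T\le1+0.7\,\delta-0.125\,\delta^2 .
\end{equation}

\begin{lemma}\label{lem:polar}
Let $a=\delta/\lambda$. There are $C^1$ functions $\Lambda>0$, $X>0$ and $\varphi$ of $t$, with $\varphi(-\infty)=0$, such that
\begin{equation}\label{polar}
w=\Lambda Y(\varphi),\qquad w_t=a\Lambda\big(XY'(\varphi)-Y(\varphi)\big),\qquad \lambda^2e^{2t}\Lambda^{p-1}=\delta X^2 .
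\end{equation}
They satisfy
\begin{equation}\label{sys}
\varphi_t=a\Big(X+\frac{\delta Y^2}X\Big),\qquad X_t=a(2X-\gamma YY'),\qquad \Lambda_t=-a\Lambda\Big(1+\frac{\delta YY'}X\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $(w,w_t)\ne(0,0)$, we can define $\Lambda>0$ by
\[
\lambda^2e^{2t}(\Lambda^{p+1}-|w|^{p+1})=\delta(w+w_t/a)^2,
\]
and then $X$ by the third relation in \eqref{polar}. The point $\big(w/\Lambda,(w+w_t/a)/(\Lambda X)\big)$ lies on the orbit of $(Y,Y')$ and tends to $(0,1)$ as $t\to-\infty$. This defines $\varphi$.

Conversely, \eqref{sys} preserves the third relation in \eqref{polar}. Along its solutions, direct differentiation gives $(\Lambda Y)_t=a\Lambda(XY'-Y)$ and $(\Lambda Y)_{tt}=a^2\Lambda X^2Y''$. By the third relation, $\Lambda Y$ solves the equation of $w$. Uniqueness for the Cauchy problem yields \eqref{sys}.
\end{proof}

As $\varphi_t>0$, we may view $X$ and $\Lambda$ as functions of $\varphi\in(0,\infty)$. Then
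\begin{equation}\label{ode}
X'=\frac{2-\gamma YY'/X}{1+\delta Y^2/X^2},\qquad \big(\log(\Lambda\sqrt X)\big)'=-\frac{\lambda YY'}{2(X^2+\delta Y^2)} .
\end{equation}
We write $X_k=X(\varphi_k)$ and $\Lambda_k=\Lambda(\varphi_k)$. We also set
\[
\omega=\big(e^{2t}|w|^{p-1}/\delta\big)^{1/2},\qquad q=-\frac{w_t}{\delta w},\qquad V=pe^{2t}|w|^{p-1}=(1+\gamma)\omega^2 .
\]
Away from the zeros of $w$,
\begin{equation}\label{q}
q_t=\omega^2+\delta q^2,\qquad \omega_t=\omega(1-\gamma q),\qquad \lambda q=1-\frac{XY'}Y,\qquad \lambda^2\omega^2=X^2|Y|^{p-1}.
\end{equation}
In particular $q$ increases in each nodal interval. At $\varphi_k$ we have $q=1/\lambda$ and $\omega=X_k/\lambda$.

\begin{lemma}\label{lem:X}
Let $Z=(X^2+\gamma Y^2)^{1/2}$. Then $1+2\delta\le X_0^2\le1+3\delta$, and $Z\le\sqrt{2\lambda}$ on $(0,\varphi_0]$. On $[\varphi_0,\infty)$ we have $X'\ge1$ and $Z'\le2$. In particular $X_k\ge2k+1$.
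\end{lemma}

\begin{proof}
On $(0,\varphi_0]$ we have $0<q\le1/\lambda$, and \eqref{q} gives
\[
\big(w^2[\omega^2-q(2-q)]\big)_t=2\delta w^2q^2\ge0,\qquad \big(\omega^2-q(2-\gamma q)\big)_t=-2\delta q^2(1-\gamma q)\le0 .
\]
Both expressions vanish at $-\infty$, so $q(2-q)\le\omega^2\le q(2-\gamma q)$. Taking $q=1/\lambda$ gives the bounds for $X_0$. Moreover $X^2=Y^2[(1-\lambda q)^2+\lambda^2\omega^2]\ge Y^2$, so $X'>0$ on $(0,\varphi_0]$. Hence $Z^2\le X_0^2+\gamma\le2\lambda$ there.

Wherever $X\ge1$, \eqref{ode} gives $X'\ge(2-\gamma)/(1+\delta)=1$. It also gives $XX'\le2X-\gamma YY'$, that is, $ZZ'\le2X\le2Z$.
\end{proof}

\subsection{The first step}

\begin{lemma}\label{lem:first}
$X_0$ and $\Lambda_0$ extend to positive smooth functions of $\delta\in[0,1]$, both equal to $1$ at $\delta=0$.
\end{lemma}

\begin{proof}
In the first nodal region write $w=e^{\delta g(z)}$ with $z=r/\sqrt\delta$. Then
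\[
g''+g'/z+\delta g'^2+e^{2\gamma g}=0,\qquad g(0)=g'(0)=0,
\]
and $q=-zg'$, $\omega=ze^{\gamma g}$. The solution of this radial Cauchy problem depends smoothly on $\delta\in[0,1]$. It is $-\log(1+z^2/4)$ for $\delta=0$ and the logarithm of the Bessel function $J_0$ for $\delta=1$. For each $\delta\in[0,1]$, $q$ crosses the level $1/\lambda$ once and transversally. At the crossing, $X_0=\lambda\omega$ and $\Lambda_0=e^{\delta g}$. For $\delta=0$ it occurs at $z=2$, where $\omega=1$.
\end{proof}

\subsection{The iteration}
On $[\varphi_k,\varphi_{k+1}]$ we use the increasing variable $y=(-1)^{k+1}Y\in[-1,1]$. With $v=(1-|y|^{2/\delta})^{1/2}$ we have $d\varphi=dy/v$ and $YY'=yv$. The next lemma handles the layers that form at $y=\pm1$ as $\delta\to0$.

\begin{lemma}\label{lem:layer}
Let $F_0,F_1$ be smooth $\R^2$-valued functions of $(y,z,\xi,\delta)\in[-1,1]\times\R^2\times[0,1]^2$, compactly supported in $z$. For $\delta>0$ let $z$ solve
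\[
z_y=F_0+(1/v-1)F_1,\qquad z(-1)=0 .
\]
Then $z(0)$ and $z(1)$ extend to smooth functions of $(\xi,\delta)\in[0,1]^2$. At $\delta=0$ they are given by the equation $z_y=F_0$.
\end{lemma}

\begin{proof}
Let $\mathcal F_y$ be the flow of $z_y=F_0$ starting at $y=-1$, and write $z=\mathcal F_y(I)$. Then $I_y=(1/v-1)\widetilde F(y,I,\xi,\delta)$, where $\widetilde F$ and each of its derivatives are bounded. On either half of $[-1,1]$ put $y=\pm e^{-\delta\ell}$. This gives
\[
I_\ell=\mp\delta\,\nu(\ell)e^{-\delta\ell}\,\widetilde F(\pm e^{-\delta\ell},I,\xi,\delta),\qquad 0<\ell<\infty .
\]
The derivatives of order $N$ of the right-hand side in $(I,\xi,\delta)$ are bounded by $C_N(1+\ell)^N\nu(\ell)$, which is integrable. Apply Gronwall's lemma to the variational equations. It follows that the maps between $I(0)$ and $I(\infty)$ are smooth up to $\delta=0$, where they are the identity.
\end{proof}

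\begin{proposition}\label{prop:reg}
The functions $X_k$ and $\Lambda_k$ are smooth on $0\le\delta\le1$. The sequences $X_k-2kT$ and $\log(\Lambda_k\sqrt{X_k})$ converge in every $C^N[0,1]$ at the rate $1/k$. The following sequences are regular:
\[
X(iT)/i,\qquad \sqrt i\,\Lambda(iT),\qquad \omega|_{r=d_i}/i,\qquad \sqrt i\,|w|_{r=d_i}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The return map.} Put $\xi=1/X_k$ and
\[
z_1=X-X_k,\qquad z_2=X_k^2\log\frac{\Lambda\sqrt X}{\Lambda_k\sqrt{X_k}},\qquad \Xi=\frac{\xi}{1+\xi z_1}.
\]
By \eqref{ode},
\[
(z_1)_y=\frac{2/v-\gamma y\Xi}{1+\delta y^2\Xi^2},\qquad (z_2)_y=-\frac{\lambda y/2}{(1+\xi z_1)^2+\delta\xi^2y^2}.
\]
For any $\xi\in[0,1]$ the solution satisfies $0\le z_1\le3T$ and $|z_2|\le2$. So Lemma \ref{lem:layer} applies after a cutoff. At $\xi=0$ we have $z_1(1)=2T$ and $\partial_\xi z_1(1)=-\gamma\int_{-1}^1y\,dy=0$. Therefore there are $g,\tilde g\in C^\infty([0,1]^2)$, independent of $k$, such that
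\begin{align}
X_{k+1}&=X_k+2T+X_k^{-2}g(1/X_k,\delta),\label{ret1}\\
\log(\Lambda_{k+1}\sqrt{X_{k+1}})&=\log(\Lambda_k\sqrt{X_k})+X_k^{-2}\tilde g(1/X_k,\delta).\label{ret2}
\end{align}
With Lemma \ref{lem:first}, this proves smoothness.

\emph{Step 2. Uniformity in $k$.} Let $e_k=X_k-2kT$. We show by induction on $N$ that $|\partial_\delta^N(e_{k+1}-e_k)|\le C_N(k+1)^{-2}$. The function $G(X,\delta)=X^{-2}g(1/X,\delta)$ satisfies $|\partial_X^i\partial_\delta^jG|\le C_{ij}X^{-2-i}$, and $X_k\ge2k+1$. This settles $N=0$.

For $N\ge1$, the derivatives of $X_k$ of order less than $N$ are bounded by $C_N(k+1)$. The chain rule in \eqref{ret1} then gives
\[
|\partial_\delta^N(e_{k+1}-e_k)|\le C_N(k+1)^{-3}|\partial_\delta^Ne_k|+C_N(k+1)^{-2}.
\]
By the discrete Gronwall lemma $\partial_\delta^Ne_k$ is bounded, and the claim follows. Thus $e_k$ converges at the rate $1/k$, and $1/X_k$ is of size $1/k$ in every $C^N$. By \eqref{ret2}, $\log(\Lambda_k\sqrt{X_k})$ converges at the same rate. In particular $X_i/i$ and $\sqrt i\,\Lambda_i$ are regular.

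\emph{Step 3. Zeros and critical points.} The point $\varphi=(k+1)T$ corresponds to $y=0$, and $z(0)$ is a smooth function of $(1/X_k,\delta)$. This proves the regularity of the first two sequences.

Between $r=d_i$ and $\varphi=\varphi_i$, the variable $q$ runs over $[0,1/\lambda]$. Put $\xi=1/X_i\in[0,\frac13]$ and $\Omega=\xi\omega$. By \eqref{q},
\[
\frac{d\log\Omega}{dq}=\frac{\xi^2(1-\gamma q)}{\Omega^2+\delta\xi^2q^2},\qquad \frac{d\log|w|}{dq}=-\frac{\delta\xi^2q}{\Omega^2+\delta\xi^2q^2},
\]
with $\Omega=1/\lambda$ and $|w|=\Lambda_i$ at $q=1/\lambda$. Since $d(\Omega^2)/dq\le2\xi^2$, we have $\lambda^2\Omega^2\ge1-2\lambda\xi^2\ge\frac59$ on the whole interval. So at $r=d_i$ the ratios $\omega/X_i$ and $|w|/\Lambda_i$ are positive smooth functions of $(1/X_i,\delta)$. The second ratio equals $1$ at $\delta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:W}}
At $\delta=0$ the equations of Step 1 read $X_y=2-y/X$ and $(\log\Lambda)_y=-1/X$. They have the first integrals
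\[
\log(X-y)-\frac y{X-y},\qquad \log\Lambda+\frac y{X-y}.
\]
Evaluate these at $y=-1,0,1$ and use $X_0=\Lambda_0=1$. We obtain \eqref{rec} and, at $\delta=0$,
\begin{equation}\label{zero}
X_k=b_k,\qquad X(iT)=\D_i/2,\qquad \Lambda(iT)=1/\M_i,\qquad |w|_{r=d_i}=\Lambda_i=1/\Nn_i .
\end{equation}
If $(F_i)$ is regular, then so is $\big((F_i(\delta)/F_i(0))^{p-1}\big)$, because its logarithm equals $2\gamma\int_0^1(\log F_i)'(s\delta)\,ds$. By Proposition \ref{prop:reg} and \eqref{zero}, the following sequences are therefore regular:
\begin{align*}
\mathsf A_i&=\frac{1+\gamma}{\lambda^2}\,\frac{X(iT)^2}{i^2}\,\big(\M_i\Lambda(iT)\big)^{1-p}, &\mathsf C_i&=\big(\Nn_i|w|_{r=d_i}\big)^{p-1},\\
\mathsf D_i&=\Big(\frac{1+\gamma}\lambda\,\Lambda(iT)X(iT)\,\frac{\M_i}{\D_i}\Big)^{p-1}, &\mathsf B_i&=\frac{(1+\gamma)\,\omega^2|_{r=d_i}}{i^2\,\mathsf C_i}.
\end{align*}
The formulas of the theorem are now \eqref{polar} at $\varphi=iT$ and the definition of $\omega$ at $r=d_i$. \qed

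\section{Analysis of the constants}\label{sec:const}

\begin{lemma}\label{lem:b}
We have $b_{k+1}-b_k>4$ and $b_k<4k+\sqrt2$. The sequence $\mu_k$ increases from $\mu_0=0$ to some $\mu\in(0,1)$, with $\mu-\mu_k=O(1/k)$. The sequence $\M_m/\sqrt m$ increases strictly and equals $C_*+O(1/m)$.
\end{lemma}

\begin{proof}
At $\delta=0$ we have $b_{k+1}-b_k=4-\int_{-1}^1(y/X)\,dy>4$, since $X$ increases. Letting $\delta\to0$ in the inequality $Z'\le2$ gives
\begin{equation}\label{sq}
\sqrt{b_{k+1}^2+1}\le\sqrt{b_k^2+1}+4,
\end{equation}
and hence $b_k<4k+\sqrt2$. The two rates follow from Proposition \ref{prop:reg} and \eqref{zero}. Finally, for $k\ge1$,
\[
\log\frac{\M_{k+1}}{\M_k}>\frac2{b_k}>\frac2{4k+\sqrt2}>\frac1{2\sqrt{k(k+1)}}>\frac12\log\frac{k+1}k .\qedhere
\]
\end{proof}

The next numbers will be the first corrections to the singular eigenvalues.

\begin{lemma}\label{lem:c}
Let $\dot X_k=\partial_\delta X_k|_{\delta=0}$ and
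\[
c_k=\dot X_k-b_k-\big(\log2-\tfrac12\big)\big(b_k+1/b_k\big).
\]
Then $c_k=-2k+O(1)$, and $c_k\le-k$ for $k\ge1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:reg}, $\dot X_k=4k\log2+O(1)$. This gives the first claim. Since $b_k\ge4k+1$, the second follows once we show that
\begin{equation}\label{dot}
\dot X_k\le\tfrac32+4k\log2 .
\end{equation}
For $k=0$ this is a consequence of $X_0^2\le1+3\delta$.

On $[\varphi_k,\varphi_{k+1}]$ we have $X-y\ge2$, and \eqref{ode} gives
\[
\frac d{dy}\Big(\gamma\log(X-y)+\delta\log X-\frac{\lambda y}{X-y}\Big)=\frac{2X}{(X-y)^2}\Big(\frac1v-1\Big).
\]
Integrate over $[-1,1]$, subtract \eqref{rec}, divide by $\delta$, and let $\delta\to0$. The measure $\delta^{-1}(1/v-1)\,dy$ concentrates at $y=\pm1$, with mass $\log2$ at each point. Also $|X(y)-X(\pm1)|\le3|y\mp1|+O(\delta)$. Put
\[
h=\frac{b_k}{(b_k+1)^2},\qquad \tilde h=\frac{b_{k+1}}{(b_{k+1}-1)^2},\qquad j(s)=\log(1+s)-s .
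\]
We obtain
\[
\tilde h\,(\dot X_{k+1}-2\log2)=h\,(\dot X_k+2\log2)+j\Big(\frac{-1}{b_k+1}\Big)-j\Big(\frac1{b_{k+1}-1}\Big).
\]
Now $j(-s)\le-s^2/2\le j(s)$ for $0<s<1$, and $b_{k+1}-1>b_k+1$. So the last two terms have a negative sum.

For $b\ge1$, the derivative of $b+1/b$ is at most that of $\sqrt{b^2+1}$. Hence \eqref{sq} gives $b_{k+1}+1/b_{k+1}\le b_k+1/b_k+4$, which means $h\le\tilde h$. Now \eqref{dot} follows by induction.
\end{proof}

\section{The Dirichlet problem in $B$}\label{sec:dir}

\subsection{Proof of Theorem \ref{thm:D} and Corollary \ref{cor}}
As in \cite{IS}, we have
\begin{equation}\label{scale}
u(r)=(\kappa\rho_m)^{\frac2{p-1}}\,w(\rho_mr^\kappa).
\end{equation}
Thus $r_i^\kappa=\rho_i/\rho_m$ and $s_i^\kappa=d_i/\rho_m$, and Theorem \ref{thm:D} follows from Theorem \ref{thm:W}. In particular
\[
\|u\|_\infty=\M_m\big(\kappa^2m^2\mathsf A_m/p\big)^{\frac1{p-1}} .
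\]
With Lemma \ref{lem:b} this proves (i) and the first part of (ii). For the second part, note that $\log(\mathsf A_{m-1}/\mathsf A_m)=O(1/m)$. Hence
\[
2\kappa\log r_{m-1}=-(p-1)\frac{2b_{m-1}}{b_{m-1}^2-1}+O\Big(\frac1m\Big),
\]
and the fraction is comparable to $1/m$. \qed

\subsection{The profile in one nodal region}
Let $t_k=\log\rho_k$, $t_0=-\infty$ and $I_k=(t_k,t_{k+1})$. By \eqref{q}, $\omega$ has a unique maximum $\omega_k\ge X_k/\lambda\ge\frac12$ in $I_k$, at the point $\hat t_k$ where $q=1/\gamma$. Write
\[
\omega=\omega_ke^{f(s)},\qquad s=\omega_k(t-\hat t_k),\qquad \epsilon=1/\omega_k,\qquad \langle s\rangle=1+|s| .
\]
Then $f'=\epsilon(1-\gamma q)$, $f(0)=f'(0)=0$, and
\begin{equation}\label{f}
f''=-\gamma e^{2f}-\frac\delta\gamma(f'-\epsilon)^2 .
\end{equation}
The function $J=f'^2+\gamma e^{2f}$ satisfies
\begin{equation}\label{J}
J'=-\frac{2\delta}\gamma f'(f'-\epsilon)^2,\qquad J(0)=\gamma .
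\end{equation}

\begin{lemma}\label{lem:well}
Let $\delta\le\delta_0$. Then $e^f\le\sech(\sqrt\gamma\,s)$ and $\omega_k=(X_k/\lambda)(1+O(\delta^2))$. The rescaled interval $I_k$ contains $\{|s|\le c/\delta\}$, and on this set
\[
|f'|\le2,\qquad f'=-\tanh s+O(\delta\langle s\rangle^2),\qquad f=-\log\cosh s+O(\delta\langle s\rangle^3).
\]
\end{lemma}

\begin{proof}
Since $f$ is strictly concave, $sf'\le0$, and \eqref{J} gives $J\ge\gamma$. That is, $f'^2\ge\gamma(1-e^{2f})$. Integrating, we get the first claim. At $\varphi_k$ we have $f'=2\delta\epsilon/\lambda$, so $e^{2f}=1-O(\delta^2)$ there. This is the second claim.

As long as $|f'|\le2$, \eqref{J} gives $J=1+O(\delta\langle s\rangle)$. By continuity, $|f'|\le2$ for $|s|\le c/\delta$, and $f$ stays finite there. On this set $f''=f'^2-1+O(\delta\langle s\rangle)$. So $g=f'+\tanh s$ satisfies
\[
g'=(f'-\tanh s)\,g+O(\delta\langle s\rangle),\qquad g(0)=0 .
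\]
As $s(f'-\tanh s)\le0$, we conclude that $g=O(\delta\langle s\rangle^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{scale},
\[
p\,r^{2+\alpha}|u|^{p-1}=\kappa^2(1+\gamma)\omega_k^2e^{2f(s)},\qquad s=\kappa\omega_k\log(r/\hat r_k).
\]
Proposition \ref{prop:reg} and Lemma \ref{lem:well} give $\omega_k=b_k(1+O(\delta))$, and the first claim follows from Lemma \ref{lem:well}.

In $I_{m-1}$ we have $w_{ss}=-\delta e^{2f}w$. With $c$ as in Lemma \ref{lem:well}, $e^{2f}\le4e^{-\sqrt\gamma c/\delta}$ at distance at most $c/(2\delta)$ from the right endpoint of the rescaled interval. By Gronwall's lemma, $w$ is affine in $s$ there, up to a relative error exponentially small in $p$. Since $\omega_{m-1}=O(m)$, the second claim follows.
\end{proof}

\section{The Morse index}\label{sec:morse}

\subsection{Singular eigenvalues}
Consider $L=-\partial_t^2-V$ on $(-\infty,t_m)$, with the Dirichlet condition at $t_m$. We use the following fact, valid for all $p>1$; see \cite[Section 3]{ADI} and the references there. The operator $L$ has exactly $m$ negative eigenvalues $-\beta_k^2$, they are simple, and
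\[
0<\beta_0<1<\beta_1<\dots<\beta_{m-1}.
\]
They depend on $p$ and $m$, but not on $\alpha$. In the variable $t=t_m+\kappa\log r$, the linearized quadratic form on the $j$-th angular Fourier mode is a positive multiple of the form of $L+j^2/\kappa^2$. Hence
\begin{equation}\label{index}
\ind(u)=\sum_{k=0}^{m-1}\#\{j\in\mathbb Z:|j|<\kappa\beta_k\}=\sum_{k=0}^{m-1}\big(2\lceil\kappa\beta_k\rceil-1\big).
\end{equation}

\begin{lemma}\label{lem:br}
Let $k\le m-1$ and $\beta\ge1$. Suppose that
\[
\int_{-\infty}^{t_{k+1}}\big(\psi_t^2+(\beta^2-V)\psi^2\big)\ge0\qquad\text{for all }\psi\in H^1(-\infty,t_{k+1}).
\]
Then $\beta_k\le\beta$.
\end{lemma}

\begin{proof}
The function $\chi=e^{-t}w_t$ solves $L\chi=-\chi$ and satisfies $\chi_t=-\chi$ at $t_{k+1}$. It has $m-1-k$ zeros in $(t_{k+1},t_m)$, all simple. If $\psi$ vanishes at these zeros and at $t_m$, then
\[
\int_{t_{k+1}}^{t_m}\big(\psi_t^2+(1-V)\psi^2\big)=\int_{t_{k+1}}^{t_m}\chi^2\big((\psi/\chi)_t\big)^2+\psi(t_{k+1})^2\ge0 .
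\]
So $L\ge-\beta^2$ on a subspace of codimension $m-1-k$. The min-max principle gives the claim.
\end{proof}

\subsection{A bound for all exponents}

\begin{proposition}\label{prop:all}
For all $p>1$ and $1\le k\le m-1$ we have $\beta_k\le(4k+2)e^{-\delta/80}$.
\end{proposition}

\begin{proof}
Let $\eta=\gamma XYY'/\lambda$. It is bounded on $(-\infty,t_{k+1}]$ and vanishes at $t_{k+1}$, so on this interval
\[
\int(\psi_t^2-V\psi^2)=\int(\psi_t-\eta\psi)^2-\int(\eta_t+\eta^2+V)\psi^2 .
\]
By Lemma \ref{lem:br} it suffices to prove that
\begin{equation}\label{ric}
\mathcal R:=\lambda^2(\eta_t+\eta^2+V)\le\lambda^2(4k+2)^2e^{-\delta/40}\qquad\text{for }0<\varphi\le(k+1)T .
\end{equation}
Put $P=|Y|^{p-1}$, $U=PY^2$ and $z=1-Y^2$. From \eqref{sys} and $\delta(YY')'=\delta(1-U)-U$ we get
\begin{equation}\label{R}
\mathcal R=X^2\G+2\gamma\delta XYY'+\gamma\delta Y^2\big[(\delta-\gamma)(1-U)-U\big],
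\end{equation}
where
\begin{align*}
\G&=\gamma\delta(1-U)-\gamma U+\gamma^2Y^2(1-U)+(1+\gamma)P\\
&=\gamma-\gamma^2z+P\big[\delta+\gamma(2+\gamma)z-\gamma^2z^2\big].
\end{align*}

\emph{Step 1. With $\zeta=1-|Y|$, we have}
\[
\G\le\overline\G:=1+\min\{\tfrac25\delta,\ \gamma(\delta-\zeta)\}.
\]
If $0\le\ell\le-\log Y^2$, then $P\le e^{-\gamma\ell/\delta}\le\delta/(\delta+\gamma\ell)$. Therefore
\begin{equation}\label{G}
\G-1\le-\gamma^2z+\gamma\delta\,\frac{(2+\gamma)z-\ell}{\delta+\gamma\ell}.
\end{equation}
First take $\ell=z$ and put $h=\gamma z/\delta$. The right-hand side becomes $\delta(h-\gamma h^2)/(1+h)$. If $\gamma\ge\frac14$, this is at most $\frac25\delta$, because $\frac14h^2-\frac35h+\frac25>0$. If $\gamma\le\frac14$, it is at most $\gamma\le\frac13\delta$.

Next take $\ell=2\zeta+\zeta^2$, and note that $z=2\zeta-\zeta^2$. Then
\[
(2+\gamma)z-\ell=2(1+\gamma)\zeta(1-\zeta)-\delta\zeta^2,\qquad \delta-\zeta+\gamma z=(1-\zeta)(\delta+\gamma\zeta)\ge0 .
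\]
Since $\ell\ge2\zeta$, the bound $\G-1\le\gamma(\delta-\zeta)$ follows from \eqref{G} and
\begin{align*}
&(1-\zeta)(\delta+\gamma\zeta)(\delta+2\gamma\zeta)-\delta\big[(2+\gamma)z-\ell\big]\\
&\qquad=\delta^2(1-3\zeta+3\zeta^2)-\gamma\delta\zeta(1-\zeta)+2\gamma^2\zeta^2(1-\zeta)\ \ge\ \big(\tfrac12\delta-\gamma\zeta(1-\zeta)\big)^2\ \ge\ 0 .
\end{align*}

\emph{Step 2. We have $\mathcal R\le(4k+2)^2\,\overline\G\,K^2$, where}
\[
K=1+0.7\,\delta-0.125\,\delta^2+\tfrac1{12}(4\zeta-\gamma)_+ .
\]
Observe that $\overline\G\ge1-\gamma\zeta\ge\max\{\delta,|Y|\}$. So the last term in \eqref{R} is at most $\gamma Y^2\overline\G$. It follows that $\mathcal R\le\overline\G Z^2$ where $YY'\le0$, and $\mathcal R\le\overline\G(Z+\gamma\delta)^2$ where $YY'>0$. By Lemma \ref{lem:X} and $\sqrt{2\lambda}\le2-\frac\gamma2$,
\[
Z\le2(\varphi-\varphi_0)_++2-\tfrac\gamma2 .
\]
If $YY'>0$, then $\varphi\le\varphi_k$, and \eqref{T} gives
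\[
Z+\gamma\delta\le2kT+2+\delta\le(2k+1)T .
\]
If $YY'\le0$, then $\varphi_0\le\varphi\le(k+1)T-|Y|$, because $|Y'|\le1$. So
\[
Z\le(2k+1)T+\tfrac12(4\zeta-\gamma).
\]
Divide by $4k+2\ge6$ and use \eqref{T} again. This proves the claim.

\emph{Step 3. Conclusion.} Since $\log s\le s-1$,
\[
\lambda\log\frac{\overline\G K^2}{\lambda^2}\le\lambda(\overline\G-1)+\tfrac16(4\zeta-\gamma)_+-0.6\,\delta-0.25\,\delta^2 .
\]
As $\lambda\le2$, \eqref{ric} will follow from
\begin{equation}\label{last}
\lambda(\overline\G-1)+\tfrac16(4\zeta-\gamma)_+\le0.55\,\delta+0.25\,\delta^2 .
\end{equation}
For $\zeta\le\gamma/4$ the left-hand side is at most $0.4\,\delta(1+\delta)$, so \eqref{last} holds. For $\gamma/4\le\zeta\le1$ it is at most $(1-\delta^2)(\delta-\zeta)+\frac16(4\zeta-\gamma)$, which is affine in $\zeta$. At $\zeta=\gamma/4$ and at $\zeta=1$, the right-hand side of \eqref{last} exceeds this quantity by, respectively,
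\[
\tfrac14-\tfrac7{10}\delta+\tfrac54\delta^3\qquad\text{and}\qquad \delta\big(\delta-\tfrac34\big)^2+\big(\tfrac12-\tfrac{283}{240}\delta+\tfrac34\delta^2\big).
\]
The first is positive, since $\frac18+\frac18+\frac54\delta^3\ge3(5/256)^{1/3}\delta>0.8\,\delta$. The second is positive, since the quadratic has negative discriminant.
\end{proof}

\subsection{Large exponents}

\begin{proposition}\label{prop:large}
Let $\delta\le\delta_0$. Uniformly in $m$, we have $\beta_0=1-O(\delta)$ and
\[
\beta_k=b_k+c_k\delta+O(k\delta^2)=b_k-\frac{4k}p+O\Big(\frac1p+\frac k{p^2}\Big),\qquad 1\le k\le m-1 .
\]
In particular $\beta_k<b_k$ for all $0\le k\le m-1$.
\end{proposition}

\begin{proof}
\emph{Step 1. One nodal interval.} On $I_k$, with either Dirichlet or Neumann conditions, consider
\[
\widetilde L=\omega_k^{-2}L=-\partial_s^2-(1+\gamma)e^{2f}.
\]
The function $\tanh(\sqrt\gamma s)$ increases and solves $-g''=2\gamma\sech^2(\sqrt\gamma s)g$. Hence
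\[
\int\psi'^2\ge2\gamma\int\sech^2(\sqrt\gamma s)\psi^2
\]
on every interval containing $0$, provided $\psi(0)=0$. By Lemma \ref{lem:well}, $\widetilde L\ge-\delta$ on such functions. So the spectrum of $\widetilde L$ below $-\delta$ consists of at most one simple eigenvalue.

Write $\tau=\tanh s$. For $|s|\le c/\delta$, \eqref{f}, \eqref{J} and Lemma \ref{lem:well} give
\[
-e^{-f}\widetilde Le^f=\frac J\gamma-\frac\delta\gamma\big[f'^2+(f'-\epsilon)^2\big]=1+\delta h(s)+O(\delta^2\langle s\rangle^3),
\]
where
\[
h(s)=2\int_0^s\tau(\tau+\epsilon)^2\,ds-\tau^2-(\tau+\epsilon)^2 .
\]
The even part of $h$ is $2(1+\epsilon^2)\log\cosh s-3\tau^2-\epsilon^2$. With respect to $\frac12\sech^2s\,ds$, the means of $\log\cosh s$ and $\tau^2$ are $1-\log2$ and $\frac13$. So the mean of $h$ is $-(2\log2-1)(1+\epsilon^2)$.

Let $\psi$ be $e^f$, smoothly cut off in $c/(2\delta)\le|s|\le c/\delta$ and normalized in $L^2$. The cutoff causes exponentially small errors, and $e^{2f}=\sech^2s+O(\delta e^{-|s|})$ on its support. Therefore
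\[
Q:=\langle\widetilde L\psi,\psi\rangle=-1+(2\log2-1)(1+\epsilon^2)\delta+O(\delta^2),\qquad \|(\widetilde L-Q)\psi\|=O(\delta).
\]
Temple's inequality \cite[Theorem XIII.5]{RS} places the lowest eigenvalue of $\widetilde L$ between $Q-\|(\widetilde L-Q)\psi\|^2/(-\delta-Q)$ and $Q$. So it equals $Q+O(\delta^2)$.

By Lemma \ref{lem:well} and Proposition \ref{prop:reg}, $\omega_k=b_k+(\dot X_k-b_k)\delta+O(b_k\delta^2)$. Thus the lowest Dirichlet and Neumann eigenvalues of $L$ on $I_k$, written as $-(\beta_k^D)^2$ and $-(\beta_k^N)^2$, satisfy
\[
\beta_k^-\le\beta_k^D\le\beta_k^N\le\beta_k^+,\qquad \beta_k^\pm:=b_k+c_k\delta\pm Cb_k\delta^2 .
\]

\emph{Step 2. Bracketing.} By Lemmas \ref{lem:b} and \ref{lem:c}, both sequences $\beta_k^\pm$ increase in $k$ when $\delta_0$ is small. The Dirichlet ground states on $I_k,\dots,I_{m-1}$ span a space of dimension $m-k$, so $\beta_k\ge\beta_k^-$. For $k\ge1$, adding the Neumann inequalities on $I_0,\dots,I_k$ and applying Lemma \ref{lem:br} gives $\beta_k\le\beta_k^+$. The remaining assertions follow from Lemma \ref{lem:c} and $\beta_0<1$.
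\end{proof}

\subsection{Proof of Theorems \ref{thm:ML} and \ref{thm:MH}}
Theorem \ref{thm:MH} follows from \eqref{index} and Proposition \ref{prop:large}. Indeed, $\beta_k$ tends to $b_k$ from below, so $\lceil\kappa\beta_k\rceil=\lceil\kappa b_k\rceil$ for large $p$, also when $\kappa b_k$ is an integer. Summing $\beta_k=4k(1-1/p)+O(1+k/p^2)$ over $k$ gives the asymptotic formula.

Now let $\alpha=0$. By \eqref{index}, $\beta_0<1$ and Proposition \ref{prop:all},
\[
\ind(u)\le1+\sum_{k=1}^{m-1}(8k+3)=4m^2-m-2 .
\]
Equality holds if and only if $\beta_k>4k+1$ for all $1\le k\le m-1$. By Proposition \ref{prop:large}, there is an absolute $C_1$ such that, for $p\ge p_0$,
\begin{equation}\label{gap}
\big|p(\beta_k-4k-1)-(p\mu_k-4k)\big|\le C_1(1+k/p).
\end{equation}
We may assume that $p_0\ge C_1$.

Suppose that $p\ge4m/\mu+C$. Then $k/p\le1$, and Lemma \ref{lem:b} gives
\[
p\mu_k-4k\ge C\mu_1-4k(1-\mu_k/\mu)\ge C\mu_1-O(1).
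\]
If $C$ is large, \eqref{gap} shows that $\beta_k>4k+1$ for all these $k$.

Suppose instead that $p\le4m/\mu-C$, and take $k=m-1\ge\mu(p+C)/4-1$. If $p\ge p_0$ and $C$ is large, then \eqref{gap} gives
\[
p(\beta_k-4k-1)\le p\mu-\Big(4-\frac{C_1}p\Big)k+C_1\le2C_1-3\Big(\frac{\mu C}4-1\Big)<0 .
\]
If $p\le p_0$, then $\delta$ is bounded below, while $k$ is as large as we like when $C$ is large. Proposition \ref{prop:all} then gives $\beta_k<4k+1$. In both cases equality fails. \qed

\medskip

Propositions \ref{prop:all} and \ref{prop:large} show that $\beta_k<b_k$ whenever $k+p$ exceeds an absolute constant. To extend the inequality of Theorem \ref{thm:MH} to all $p>1$, one would need this bound in the remaining bounded range of $(k,p)$. We have not proved it there.

\end{document}
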